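\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rg}{\mathbf{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\coinf}{C_{\rm c}^{\infty}}
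\newcommand{\Mreg}{M_{\rm reg}}
\newcommand{\HHI}{\omega_{\rm HHI}}

\begin{document}
\title[The HHI state for Dirac fields on rotating black holes]{The Hartle-Hawking-Israel state for Dirac fields on rotating black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a free Dirac field of arbitrary mass on a spacetime with a bifurcate Killing horizon and a wedge reflection. No condition is imposed on the causal character of the Killing field away from the horizon.

We construct a pure invariant state which is thermal at the Hawking temperature in each wedge, and we find the largest open set on which it is Hadamard. On every subextremal Kerr spacetime this set consists of the black and white hole regions, the bifurcate horizon, and the parts of the two exteriors lying strictly inside the speed-of-light surface. This establishes the picture proposed by Casals, Dolan, Nolan, Ottewill and Winstanley.

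We also prove that no other stationary state on the Kerr-Kruskal spacetime is Hadamard, or even locally normal, near a point of the bifurcation sphere. The non-existence theorem of Kay and Wald therefore holds for Dirac fields, although they have no classical superradiance. The covariances of our state are the Calder\'on projectors of a Wick rotated Dirac operator which need only be elliptic near the bifurcation surface.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The subject of this paper is the thermal equilibrium between a rotating black hole and a quantized Dirac field. For the Schwarzschild black hole and a scalar field, the equilibrium state was proposed by Hartle and Hawking \cite{HH} and by Israel \cite{I}. It should be invariant under the Killing field $V$ generating the horizon, thermal in the exterior at the Hawking temperature, and regular across the horizon.

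Kay \cite{K} constructed this Hartle-Hawking-Israel (HHI) state in the two exterior regions. Its extension across the horizon as a Hadamard state was obtained by Sanders \cite{S} for static horizons. G\'erard \cite{G} treated all horizons for which $V$ is time-like in the exterior, under some conditions at infinity, by identifying the covariances of the state with the {\em Calder\'on projectors} of the Wick rotated Klein-Gordon operator.

For a rotating Kerr black hole, $V$ becomes space-like beyond a hypersurface called the {\em speed-of-light surface}, and these constructions do not apply. Kay and Wald \cite{KW} deduced from superradiance that a scalar field on the Kerr-Kruskal spacetime has no invariant Hadamard state. Pinamonti, Sanders and Verch \cite{PSV} later proved that, for scalar fields, the KMS and Hadamard conditions are incompatible near any point where the Killing field is space-like.

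Dirac fields have no classical superradiance \cite{U}, so the argument of Kay and Wald gives no information about them. Casals, Dolan, Nolan, Ottewill and Winstanley \cite{CDNOW} used mode sums to define a candidate HHI state for massless fermions in the Kerr exterior, with no bosonic counterpart. On the basis of asymptotic and numerical computations, they argued that it is regular from the horizon up to the speed-of-light surface, and singular on and beyond this surface. This raises three questions.
\begin{enumerate}
\item Does the candidate extend as a Hadamard state across the whole bifurcate horizon?
\item Where exactly is it Hadamard?
\item Could another stationary state be Hadamard everywhere?
\end{enumerate}
To our knowledge these questions have remained open. The rigorous results on Kerr concern the Unruh state, see \cite{GHW, HK1} for massless fermions and \cite{HK2} for Teukolsky fields. That state is not in equilibrium, and its Hadamard property is proved in the union of one exterior and the black hole region.

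We answer the three questions, for all subextremal angular momenta and all masses of the field.

\subsection{Results}\label{sec1.1}
\subsubsection{Bifurcate Killing horizons}
Let $(M,\rg)$ be a globally hyperbolic spin spacetime and $V$ a complete Killing field. We assume that $V$ vanishes on a hypersurface $\cB$ of a Cauchy surface $\Sigma$, with surface gravity $\kappa>0$. The complement of $J(\cB)=J^{+}(\cB)\cup J^{-}(\cB)$ consists of two wedges $\cM^{\pm}$, which we assume to be exchanged by a wedge reflection. The precise hypotheses are (H1), (H2) in Sect. \ref{sec2}. We set $\beta=2\pi\kappa^{-1}$ and
\[
\Mreg:=J(\cB)\cup\bigcup_{\pm}\{x\in\cM^{\pm}:\ \pm V(x)\hbox{ is time-like and future directed}\}.
\]
This set is open. We denote by $\alpha_{t}$ the automorphisms of the Dirac field algebra induced by the flow of $V$.

\subsubsection{Tame states}
We call a state {\em tame} at $y\in\Sigma$ if, near $y$, its covariances on $\Sigma$ differ from those of a Hadamard state by a compact operator, see Def. \ref{deftame}. This condition involves only the leading singularity of the two-point function. It holds if the state is Hadamard near $y$, and also if it is locally normal near $y$ with respect to a quasi-free Hadamard state.

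\subsubsection{Main results}
\begin{theorem}\label{thm1}
Assume {\rm (H1), (H2)}. The Dirac field on $M$ has a pure, quasi-free, $\alpha_{t}$-invariant state $\HHI$ such that:
\begin{enumerate}
\item its restriction to $\cM^{\pm}$ is the $\beta$-KMS state for $\alpha_{\pm t}$,
\item it is Hadamard on an open set $O$ if and only if $O\subset\Mreg$, and it is tame at $y\in\Sigma$ if and only if $y\in\Mreg$,
\item any state which is invariant under $\alpha_{t_{0}}$ for some $t_{0}>0$ and tame at a point $p\in\cB$ coincides with $\HHI$ in a neighborhood of $p$.
\end{enumerate}
\end{theorem}

On the Kerr-Kruskal spacetime we call a state {\em stationary} if it is invariant under the flow of $\p_{t}+\Omega\p_{\varphi}$ for some $\Omega\in\rr$.

\begin{theorem}\label{thm2}
The Kerr-Kruskal spacetime with parameters $|a|<\mathsf{M}$ and horizon radii $r_{\pm}$ satisfies {\rm (H1), (H2)} for any field mass $m\in\rr$. Moreover:
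\begin{enumerate}
\item the largest open set on which $\HHI$ is Hadamard is
\[
\Mreg=\{a^{2}\sin^{2}\theta\,(r-r_{+})(r+r_{+})^{2}<(r-r_{-})(r_{+}^{2}+a^{2}\cos^{2}\theta)^{2}\},
\]
\item $\HHI$ is the only stationary state which is tame at some point of the bifurcation sphere,
\item if $a\neq0$, no stationary state is tame at every point of $\Sigma$. In particular no stationary state is Hadamard, or locally normal, on the whole spacetime.
\end{enumerate}
\end{theorem}
Thm. \ref{thm1} is proved in Sects. \ref{sec4}--\ref{sec6} and Thm. \ref{thm2} in Sect. \ref{sec7}.

\subsubsection{Some comments}
In the uniqueness and non-existence statements, states need not be quasi-free or gauge invariant. Thm. \ref{thm1} requires no mass gap, no compactness of $\cB$ and no condition at infinity. If $\pm V$ is time-like and future directed in $\cM^{\pm}$, then $\Mreg=M$ and one obtains the Dirac version of the existence theorems in \cite{S,G}.

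The Hadamard property implies that the renormalized current and stress-energy tensor of $\HHI$ are smooth on $\Mreg$. We do not study their rate of growth at the speed-of-light surface. We do determine the singularities of $\HHI$ in phase space, see Thm. \ref{thmwf}. In $\cM^{+}$ the state has the opposite of the Hadamard singularity along null geodesics of negative Killing energy, and both singularities along those of zero energy.

\subsection{Main ideas of the construction}\label{sec1.2}
\subsubsection{The Wick rotation}
Let $H$ be the generator of the Killing flow on square integrable solutions. Replacing the Killing time by $\ii s$ turns the Dirac equation into $(\p_{s}+H)u=0$. We take from \cite{G} the following principle. If $s$ has period $\beta$, then $\kappa s$ is a polar angle around $\cB$, the slab $0<s<\beta/2$ becomes a half-space bounded by the full Cauchy surface, and the state should be given by the Calder\'on projectors of this half-space.

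\subsubsection{Calder\'on projectors}
In \cite{G} these projectors are built from the inverse of an elliptic operator. On Kerr, $\p_{s}+H$ ceases to be elliptic at the speed-of-light surface. For the Dirac equation, however, the boundary values of solutions in the two slabs $0<\pm s<\beta/2$ form orthogonal complementary subspaces, whatever the selfadjoint operator $H$. We define the state by the two orthogonal projections. Ellipticity is used only near $\cB$, where it always holds, to show that they are pseudodifferential there.

\subsubsection{The Hadamard property}
A null geodesic meets $\Sigma$ either in a wedge or on $\cB$. In the first case we use the analyticity contained in the KMS condition, in the spirit of \cite{SV1,SVW}, working with square integrable solutions as in \cite{GHW}. In the second case the Killing energy vanishes and this gives nothing. We then use the argument of \cite{G} that a classical pseudodifferential operator which is smoothing away from $\cB$ is smoothing.

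\subsubsection{Uniqueness}
The Killing flow contracts each horizon towards $\cB$, in one time direction. This constrains invariant states, as is known from \cite{HNS,KW}. We encode the difference between an invariant state and $\HHI$ in two operators commuting with the flow. Tameness makes them compact near $\cB$, which forces the solutions in their ranges to have no flux through the horizons. These solutions then vanish near $\cB$, by the pseudo-convexity of a bifurcate horizon observed by Ionescu and Klainerman \cite{IK}. On Kerr they vanish everywhere by Holmgren's theorem.

\subsection{Notations}
The signature is $(-,+,\dots,+)$ and scalar products are antilinear in the first argument. We write $\cN$ for the set of non-zero null covectors, and $\cN^{\pm}$ for those with $\pm\xi\cdot v>0$ for all future directed time-like $v$. The fiber over $x$ is indicated by a subscript $x$. Pseudodifferential operators are classical and properly supported. For bounded operators, $A\equiv B$ means that $A-B$ is compact.

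\section{Spacetimes with a bifurcate Killing horizon}\label{sec2}
This section contains the geometric hypotheses and the construction of the Wick rotated operator near the bifurcation surface.

\subsection{Bifurcate Killing horizons}
Let $(M,\rg)$ be a connected globally hyperbolic spacetime of even dimension $n\geq4$ with a spin structure, and let $V$ be a complete Killing field with flow $\phi_{t}$. We assume:

\medskip\noindent
(H1) There is a smooth space-like Cauchy surface $\Sigma=\Sigma^{-}\sqcup\cB\sqcup\Sigma^{+}$, where $\Sigma^{\pm}$ are open and have as common boundary a smooth hypersurface $\cB$ of $\Sigma$. On $\cB$ one has $V=0$ and $\nabla_{e_{1}}V=\kappa e_{0}$ for a constant $\kappa>0$.

\medskip
Here $e_{0}$ is the future unit normal to $\Sigma$, and $e_{1}$ is the unit normal to $\cB$ in $\Sigma$ pointing into $\Sigma^{+}$. The {\em wedges} $\cM^{\pm}$ are the domains of dependence of $\Sigma^{\pm}$. They are open and globally hyperbolic, and $M\setminus J(\cB)=\cM^{+}\sqcup\cM^{-}$. Since $\phi_{t}$ fixes $\cB$, it preserves each wedge.

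\subsection{Dirac operators}
The complex spinor bundle $S$ carries a connection $\nabla$, a Clifford multiplication with $\gamma(v)^{2}=\rg(v,v)$, and a parallel Hermitian form $\langle\cdot,\cdot\rangle$. For this form $\gamma(v)$ is anti-Hermitian, and $\ii\langle\cdot,\gamma(v)\cdot\rangle$ is positive definite if $v$ is time-like and future directed. We identify vectors and covectors inside $\gamma$. We fix $m\in C^{\infty}(M;\rr)$ with $Vm=0$ and set
\[
D=\gamma(dx^{\mu})\nabla_{\mu}+m.
\]
The flow $\phi_{t}$ lifts to $S$ and preserves these structures. Its generator on sections, the Lie derivative $\cL$, commutes with $D$. At points of $\cB$ it reduces to the infinitesimal boost $\frac{\kappa}{2}\Gamma$, where $\Gamma$ equals $\gamma(e_{0})\gamma(e_{1})$ up to a sign. Thus $\Gamma^{2}=\one$, $\Gamma$ changes the sign of $\langle\cdot,\cdot\rangle$, and $\Gamma$ commutes, resp. anticommutes, with $\gamma(v)$ for $v$ tangent, resp. normal, to $\cB$.

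\subsection{Wedge reflection}
Our second hypothesis is:

\medskip\noindent
(H2i) There is an isometric involution $R$ of a connected open set $M'\supset\cM^{-}\cup\cB\cup\cM^{+}$ which exchanges $\cM^{\pm}$, preserves $V$ and $m$, fixes $\cB$ pointwise and acts as $-\one$ on its normal bundle.

\smallskip\noindent
(H2ii) There is a parallel family of isomorphisms $\hat R_{x}:S_{R(x)}\to S_{x}$, $x\in M'$, with $\hat R_{x}\gamma(dR\,v)=\gamma(v)\hat R_{x}$ and $\hat R=\Gamma$ on $\cB$.

\medskip
We set $(\cR\psi)(x)=\hat R_{x}\psi(R(x))$. Then $\cR$ commutes with $D$ and $\cL$. Moreover $\cR^{2}=\one$ and $\hat R$ changes the sign of $\langle\cdot,\cdot\rangle$, since these are identities between parallel objects which hold on $\cB$.

\begin{lemma}\label{lemlift}
If $M'$ is simply connected and $\cB$ is connected, {\rm (H2ii)} follows from {\rm (H2i)}.
\end{lemma}
\begin{proof}
The maps $S_{R(x)}\to S_{x}$ intertwining the Clifford multiplications form a line bundle. It is flat, because the curvature of $S$ is Clifford multiplication by the Riemann tensor and $R$ is an isometry. Its section $\Gamma$ over $\cB$ is parallel, since $\Gamma$ is a constant multiple of Clifford multiplication by $\nabla V$, and $\nabla\nabla V=0$ where $V=0$. Hence $\Gamma$ extends to a parallel section over $M'$.
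\end{proof}

\subsection{Coordinates near the bifurcation surface}
We use the coordinates $(T,X,z)\mapsto\exp_{z}(Te_{0}+Xe_{1})$, $z\in\cB$, and set $x_{\pm}=X\pm T$, $\p_{\pm}=\p/\p x_{\pm}$. In a trivialization of $S$ we write
\[
D=a^{+}\p_{+}+a^{-}\p_{-}+\sum_{\nu=1}^{n-2}a^{\nu}\p_{z^{\nu}}+a^{0}.
\]
\begin{proposition}\label{propnormal}
Each $p\in\cB$ has arbitrarily small neighborhoods $Q=\{|x_{+}|,|x_{-}|<\delta\}\times\cB_{0}$, with a trivialization of $S$ near $\overline Q$, such that:
\begin{enumerate}
\item $V=\kappa(x_{+}\p_{+}-x_{-}\p_{-})$, $\cL=V+\frac{\kappa}{2}\Gamma$ and $(\cR\psi)(x_{+},x_{-},z)=\Gamma\psi(-x_{+},-x_{-},z)$, where $\Gamma$ is a constant diagonal matrix with entries $\Gamma_{j}=\pm1$;
\item $\cM^{\pm}\cap Q=\{\pm X>|T|\}$, and $\pm V$ is time-like and future directed there;
\item the level sets of $T$ in $\overline Q$ are space-like and acausal, and $\Sigma_{0}:=Q\cap\{T=0\}$ is a relatively compact subset of a smooth space-like Cauchy surface $\Sigma'$;
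\item the $(i,j)$ entry of a coefficient of $D$ has the form
\begin{equation}\label{eweight}
x_{+}^{k}\,b(x_{+}x_{-},z)\ \hbox{ if }k\geq0,\qquad x_{-}^{-k}\,b(x_{+}x_{-},z)\ \hbox{ if }k<0,
\end{equation}
with $b$ smooth. Here $k=w+\frac12(\Gamma_{j}-\Gamma_{i})$, where $w=\pm1$ for $a^{\pm}$ and $w=0$ for the other coefficients.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app1}.

\subsection{Null geodesics}
Each inextendible null geodesic meets $\Sigma$ exactly once. For $(x,\xi)\in\cN$ we set $\sigma(x,\xi)=1$, $0$ or $-1$ if the corresponding geodesic meets $\Sigma^{+}$, $\cB$ or $\Sigma^{-}$ respectively. Both $\sigma$ and the Killing energy $E(x,\xi)=\xi\cdot V(x)$ are constant along bicharacteristics. Let
\[
\cW^{\pm}:=\{\sigma\neq0,\ \pm\sigma E\geq0\}\cup\big(\{\sigma=0\}\cap\cN^{\pm}\big).
\]
\begin{proposition}\label{propgeo}
The sets $\cW^{\pm}$ are closed in $\cN$. A point $x$ belongs to $\Mreg$ if and only if $\cW^{\pm}_{x}\subset\cN^{\pm}_{x}$ for both signs. The set $\Mreg$ is open.
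\end{proposition}
The proof is in Appendix \ref{app2}.

\subsection{The Wick rotated operator}
Let $\zeta=X+\ii Y$ and $Q^{\rm eucl}=\{|\zeta|<\delta\}\times\cB_{0}$. We identify $\Sigma_{0}$ with $Q^{\rm eucl}\cap\{Y=0\}$. We define an operator $K$ on $Q^{\rm eucl}$ by writing the coefficients of $D$ as in \eqref{eweight} and substituting
\[
x_{+}\to\zeta,\quad x_{-}\to\bar\zeta,\quad\p_{+}\to\p_{\zeta},\quad\p_{-}\to\p_{\bar\zeta}.
\]
We introduce Killing coordinates $x_{\pm}=\rho\e^{\pm\kappa t}$ in $Q\cap\cM^{+}$ and polar coordinates $\zeta=\rho\e^{\ii\kappa s}$ in $Q^{\rm eucl}$. The half-spaces $\{\pm Y>0\}$ correspond to $\pm s\in\,]0,\beta/2[$.

\begin{proposition}\label{propwick}
The operator $K$ has smooth coefficients, and is elliptic if $\delta$ is small enough. There are an invertible matrix $N(\rho,z)$ and a first order differential operator $h$ in $(\rho,z)$, defined for $\rho>0$, such that
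\begin{equation}\label{ewick}
\e^{\kappa t\Gamma/2}D\e^{-\kappa t\Gamma/2}=N(\p_{t}-\ii h),\qquad
\e^{\ii\kappa s\Gamma/2}K\e^{-\ii\kappa s\Gamma/2}=-\ii N(\p_{s}+h).
\end{equation}
\end{proposition}
\begin{proof}
The functions $\zeta^{k}b(|\zeta|^{2},z)$ and $\bar\zeta^{k}b(|\zeta|^{2},z)$, $k\geq 0$, are smooth. At $\zeta=0$ the principal symbol of $K$ at $(\xi_{X},\xi_{Y},\xi_{z})$ is $\ii\gamma(\xi_{X}dX-\ii\xi_{Y}dT+\xi_{z}dz)$. Its square is $-(\xi_{X}^{2}+\xi_{Y}^{2}+|\xi_{z}|^{2})$, so $K$ is elliptic near $\zeta=0$.

Conjugation by $\e^{\kappa t\Gamma/2}$ turns $\cL$ into $\p_{t}$, so it turns $D$ into an operator with $t$-independent coefficients. The coefficient of $\p_{t}$, computed at $t=0$, is the invertible matrix $N=(\kappa\rho)^{-1}\gamma(dT)$. This gives the first identity. By \eqref{eweight} and
\[
\p_{\pm}=\tfrac12\e^{\mp\kappa t}\big(\p_{\rho}\pm(\kappa\rho)^{-1}\p_{t}\big),
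\]
the coefficients of $D$ in the coordinates $(t,\rho,z)$ are Laurent polynomials in $\e^{\kappa t}$. Setting $t=\ii s$, $\p_{t}=-\ii\p_{s}$ gives exactly $K$ in polar coordinates. The second identity is therefore the analytic continuation of the first.
\end{proof}

\section{Free Dirac fields}\label{sec3}
We collect here the facts on quantized Dirac fields which will be needed, and introduce tame states.

\subsection{The space of solutions}
Let $\cH$ be the completion of the space of smooth, space-compact solutions of $D\psi=0$ for
\[
(\psi_{1}|\psi_{2})=\ii\int_{\Sigma}\langle\psi_{1},\gamma(e_{0})\psi_{2}\rangle\,d{\rm vol}_{\Sigma}.
\]
Restriction to any smooth space-like Cauchy surface is unitary onto the $L^{2}$ sections. Unless stated otherwise we identify $\cH$ with $L^{2}(\Sigma;S)$. There is a continuous injection $\iota:\cH\to L^{2}_{\rm loc}(M;S)$.

We have $\cH=\cH^{+}\oplus\cH^{-}$, where $\cH^{\pm}=L^{2}(\Sigma^{\pm};S)$ consists of the solutions vanishing in $\cM^{\mp}$. It is also the space of solutions attached to the spacetime $\cM^{\pm}$. We denote by $\Theta$ the operator equal to $\pm\one$ on $\cH^{\pm}$.

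Pull-back by the lifted flow is a strongly continuous unitary group $\e^{\ii tH}$ on $\cH$, commuting with $\Theta$. We have $H\psi=-\ii\cL\psi$ on $\Dom H$. The smooth space-compact solutions form a core for $H$, since they are dense and invariant.

Acting in the two wedges, $\cR$ defines an involution of $\cH$. It is unitary, because it reverses both the time orientation and the form $\langle\cdot,\cdot\rangle$. Hence
\begin{equation}\label{ealg}
\cR=\cR^{*}=\cR^{-1},\qquad\cR\Theta=-\Theta\cR,\qquad\cR\e^{\ii tH}=\e^{\ii tH}\cR.
\end{equation}

\subsection{CAR algebras and states}
The algebra $\CAR(\cH)$ is generated by elements $\Psi(f)$, antilinear in $f\in\cH$, and their adjoints, with $\{\Psi(f),\Psi(g)\}=0$ and $\{\Psi(f),\Psi^{*}(g)\}=(f|g)\one$. We set $\alpha_{t}(\Psi(f))=\Psi(\e^{\ii tH}f)$. If $W\subset\Sigma$ is open, the algebra of its domain of dependence is $\CAR(L^{2}(W;S))$.

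The {\em covariances} of a state $\omega$ are the operators defined by
\[
(f|c^{+}_{\omega}g)=\omega(\Psi(f)\Psi^{*}(g)),\qquad(f|c^{-}_{\omega}g)=\omega(\Psi^{*}(g)\Psi(f)).
\]
They satisfy $c_{\omega}^{\pm}\geq0$ and $c^{+}_{\omega}+c^{-}_{\omega}=\one$. Any such pair defines a gauge invariant quasi-free state, which is pure if $c^{\pm}_{\omega}$ are projections. The quasi-free state with covariances $(\one+\e^{\mp\beta H})^{-1}$ is the unique $\beta$-KMS state for $\alpha_{t}$. See \cite[Chap. 5]{BR} for these facts.

\subsection{Wavefront sets of solutions}\label{sec3.3}
We use two standard results.

\smallskip\noindent
(F1) The wavefront set of a distributional solution of $D\psi=0$ is contained in $\cN$ and is a union of bicharacteristics \cite{De}.

\smallskip\noindent
(F2) On any smooth space-like Cauchy surface there are pseudodifferential operators $P^{\pm}$ of order $0$, with $P^{+}+P^{-}=\one$, which have the following properties. Let $\xi^{\pm}\in\cN^{\pm}_{y}$ be the null covector which restricts to $\eta\neq0$ on the surface. Then the principal symbol $\pi^{\pm}(y,\eta)$ of $P^{\pm}$ is the orthogonal projection onto $\operatorname{Ker}\gamma(\xi^{\pm})$, and for a solution $\psi$ with Cauchy datum $f$,
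\[
(y,\xi^{\pm})\in\WF(\psi)\iff(y,\eta)\in\WF(P^{\pm}f).
\]
This statement is local. It is the decoupling of a first order hyperbolic system \cite{T}; see \cite{Hol,GS} for the Dirac equation.

\smallskip
For a bounded operator $A$ on $\cH$, we denote by $\WF(A)$ the closure in $\cN$ of $\bigcup_{\psi\in\cH}\WF(\iota A\psi)$. It is a union of bicharacteristics by (F1), and $\WF(\one)=\cN$ by (F2).

\subsection{Hadamard states}
Let $\iota^{*}:\coinf(M;S)\to\cH$ be the adjoint of $\iota$. The spacetime covariances of $\omega$ are $\Lambda^{\pm}=\iota c^{\pm}_{\omega}\iota^{*}$. The state is {\em Hadamard on $O$} if $\WF(\Lambda^{\pm})'\subset\cN^{\pm}\times\cN^{\pm}$ over $O\times O$, see \cite{Hol,SV2}. The following criterion is essentially contained in \cite{SVW,GHW}.

\begin{lemma}\label{lemhad}
A state $\omega$ is Hadamard on $O$ if and only if $\WF((c_{\omega}^{\pm})^{1/2})\subset\cN^{\pm}$ over $O$.
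\end{lemma}
\begin{proof}
By uniform boundedness, $(x_{0},\xi_{0})\notin\WF((c_{\omega}^{\pm})^{1/2})$ if and only if
\[
\|(c_{\omega}^{\pm})^{1/2}\iota^{*}(\chi\e^{\ii x\cdot\xi})\|
\]
decreases rapidly in a conic neighborhood of $\xi_{0}$, for all test sections $\chi$ supported near $x_{0}$. The square of this norm is the localized Fourier transform of $\Lambda^{\pm}$ at $(\xi,-\xi)$. The condition is therefore necessary.

If it holds, the Cauchy-Schwarz inequality gives $\WF(\Lambda^{\pm})'\subset(\cN^{\pm}\cup o)\times(\cN^{\pm}\cup o)$ over $O\times O$, where $o$ is the zero section. The two wavefront sets are then disjoint, so both lie in $\WF(\Lambda^{+}+\Lambda^{-})'$. This set is contained in $\cN\times\cN$, because $\iota\iota^{*}$ is a multiple of the causal propagator.
\end{proof}

\subsection{Tame states}
\begin{definition}\label{deftame}
A state $\omega$ is {\em tame} at $y\in\Sigma$ if $\chi c^{\pm}_{\omega}\chi\equiv\chi P^{\pm}\chi$ for some $\chi\in\coinf(\Sigma;\rr)$ equal to $1$ near $y$.
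\end{definition}

\begin{lemma}\label{lemtame}
\begin{enumerate}
\item If $\omega$ is Hadamard on $O$, then $\chi c^{\pm}_{\omega}\equiv\chi P^{\pm}$ for all $\chi\in\coinf(\Sigma\cap O)$. In particular $\omega$ is tame on $\Sigma\cap O$.
\item Let $W$ be a neighborhood of $y$ in $\Sigma$. Assume that on $\CAR(L^{2}(W;S))$ the state $\omega$ is normal with respect to a quasi-free state $\omega_{0}$ which is Hadamard near $y$. Then $\omega$ is tame at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lemhad} and (F2), the operator $\chi(c_{\omega}^{+}-P^{+})=\chi(P^{-}c^{+}_{\omega}-P^{+}c^{-}_{\omega})$ maps $\cH$ into smooth sections. It is compact by the closed graph and Rellich theorems. This proves (1).

Let $f_{j}\to0$ weakly in $L^{2}(W;S)$ and $n_{j}=\Psi(f_{j})\Psi^{*}(f_{j})$. For any polynomial $q$ in the fields, Wick's formula gives
\[
\omega_{0}(q^{*}n_{j}q)-\omega_{0}(q^{*}q)\omega_{0}(n_{j})\to0.
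\]
Finite sums of the functionals $\omega_{0}(q^{*}\cdot q)$ are norm dense in the positive normal functionals, and $n_{j}$ is bounded. Hence $(f_{j}|(c^{+}_{\omega}-c^{+}_{\omega_{0}})f_{j})\to0$. The selfadjoint operator $\one_{W}(c^{+}_{\omega}-c^{+}_{\omega_{0}})\one_{W}$ is thus compact, and (2) follows from (1).
\end{proof}

\section{Calder\'on projectors}\label{sec4}
In this section we define the HHI state and show that its covariances are pseudodifferential near $\cB$.

\subsection{The spaces of boundary values}
If $f\in\cH^{+}\cap\Dom\e^{\mp\beta H/2}$, then $\e^{-sH}f$ solves $(\p_{s}+H)u=0$ for $\pm s\in\,]0,\beta/2[$. We record its value at $s=0$ in $\cH^{+}$, and its value at $s=\pm\beta/2$ in $\cH^{-}$:
\[
\cZ^{\pm}:=\{f\mp\ii\cR\e^{\mp\beta H/2}f:\ f\in\cH^{+}\cap\Dom\e^{\mp\beta H/2}\}.
\]
The factors $\mp\ii$ come from rotating a spinor by the angles $\pm\pi$, as will be seen in Prop. \ref{propcald}.

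\begin{proposition}\label{propproj}
The spaces $\cZ^{\pm}$ are orthogonal complements of each other. The orthogonal projections onto them are
\begin{equation}\label{ecpm}
c^{\pm}=\tfrac12\Big(\one\pm\Theta\tanh(\beta H/2)\pm\ii\Theta\cR\cosh(\beta H/2)^{-1}\Big).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{ealg}, $\Theta$ and $\ii\Theta\cR$ are anticommuting selfadjoint involutions which commute with $H$. Hence $c^{+}-c^{-}$ is a selfadjoint involution, and $c^{\pm}$ are complementary orthogonal projections. For $\psi=\psi_{+}+\psi_{-}$ with $\psi_{\pm}\in\cH^{\pm}$ one finds
\begin{equation}\label{erange}
c^{\pm}\psi=f^{\pm}\mp\ii\cR\e^{\mp\beta H/2}f^{\pm},\qquad
f^{\pm}=\frac{\e^{\pm\beta H/2}}{2\cosh(\beta H/2)}\psi_{+}\pm\frac{\ii}{2\cosh(\beta H/2)}\cR\psi_{-}.
\end{equation}
So $\Ran c^{\pm}\subset\cZ^{\pm}$. Equality follows from $\cZ^{+}\perp\cZ^{-}$, which holds because
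\[
(f-\ii\cR\e^{-\beta H/2}f\,|\,g+\ii\cR\e^{\beta H/2}g)=(f|g)-(f|g)=0.\qedhere
\]
\end{proof}

\begin{definition}
The {\em HHI state} $\HHI$ is the gauge invariant quasi-free state with covariances $c^{\pm}$.
\end{definition}
This state is pure and $\alpha_{t}$-invariant. For $\sigma=\pm1$, \eqref{ecpm} gives
\begin{equation}\label{ekms}
(f|c^{\pm}g)=(f|(\one+\e^{\mp\sigma\beta H})^{-1}g),\qquad f,g\in\cH^{\sigma},
\end{equation}
which proves Thm. \ref{thm1} (1). In the Kerr exterior, \eqref{ekms} is the operator form of the prescription of \cite{CDNOW}: every mode is populated thermally with respect to its co-rotating frequency.

\subsection{The Calder\'on projectors near the bifurcation surface}
We need the following classical fact, see \cite[Chap. V]{CP} or \cite[Chaps. 10, 11]{Gr}.

\smallskip\noindent
(F3) Let $G$ be a properly supported parametrix of a first order elliptic system with smooth coefficients, and $f$ a distribution on $\{Y=0\}$. Then $G(f\otimes\delta_{0}(Y))$ is smooth in $\{Y\neq0\}$ and has a distributional limit as $Y\to0^{+}$. The map sending $f$ to this limit is a pseudodifferential operator of order $0$.

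\smallskip
We fix $p\in\cB$ and $Q$ as in Props. \ref{propnormal}, \ref{propwick}. By Prop. \ref{propnormal} (3), the trace $\varrho:\cH\to L^{2}(\Sigma_{0};S)$ is bounded and surjective.

\begin{proposition}\label{propcald}
There are pseudodifferential operators $C^{\pm}$ of order $0$ on $\Sigma_{0}$ such that $\varrho c^{\pm}\psi-C^{\pm}\varrho\psi$ is smooth on $\Sigma_{0}$ for all $\psi\in\cH$.
\end{proposition}
\begin{proof}
Let $f^{\pm}$ be as in \eqref{erange}, and let $\varrho^{+}$ be the trace on $\Sigma_{0}\cap\{X>0\}$. In polar coordinates on $Q^{\rm eucl}$ we set
\[
u^{\pm}(s,\cdot)=\e^{-\ii\kappa s\Gamma/2}\varrho^{+}\e^{-sH}f^{\pm},\qquad\pm s\in[0,\beta/2],
\]
and we extend $u^{\pm}$ by $0$ to the other half-space. On its closed interval, $u^{\pm}$ is continuous in $s$ with values in $L^{2}(d\rho\,dz)$. In particular $u^{\pm}\in L^{1}(Q^{\rm eucl})$.

The first identity in \eqref{ewick} gives $\varrho^{+}Hf=h\varrho^{+}f$ for smooth space-compact solutions $f$. It holds in the sense of distributions for all $f\in\Dom H$, by the core property. The second identity then shows that $Ku^{\pm}=0$ in $\{\pm Y>0\}$.

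At $s=0$ the value of $u^{\pm}$ is $\varrho^{+}f^{\pm}$. At $s=\pm\beta/2$, that is at $X=-\rho$, it is
\[
\mp\ii\Gamma\,(\varrho^{+}\e^{\mp\beta H/2}f^{\pm})(\rho,z)=\mp\ii\,(\varrho\cR\e^{\mp\beta H/2}f^{\pm})(-\rho,z).
\]
Here we used $\kappa\beta=2\pi$, $\e^{\mp\ii\pi\Gamma/2}=\mp\ii\Gamma$ and Prop. \ref{propnormal} (1). By \eqref{erange} these two values together form $\varrho c^{\pm}\psi$. If $a^{Y}$ is the coefficient of $\p_{Y}$ in $K$, the jump formula gives
\begin{equation}\label{ejump}
Ku^{\pm}=\pm(a^{Y}\varrho c^{\pm}\psi)\otimes\delta_{0}(Y)
\end{equation}
in $\{\zeta\neq0\}$.

We claim that \eqref{ejump} holds in all of $Q^{\rm eucl}$. Let $\vartheta\in C^{\infty}(\rr)$ be equal to $0$ on $]-\infty,\frac12]$ and to $1$ on $[1,\infty[$. Then $\vartheta(\rho/\epsilon)u^{\pm}\to u^{\pm}$ in $L^{1}$ as $\epsilon\to0$, and likewise for the boundary values. Since $dXdY=\kappa\rho\,d\rho\,ds$,
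\[
\|[K,\vartheta(\rho/\epsilon)]u^{\pm}\|_{L^{1}}\leq C\sup_{s}\int_{\rho\leq\epsilon}|u^{\pm}|\,d\rho\,dz\leq C'\epsilon^{1/2}.
\]
This proves the claim.

By ellipticity $u^{+}$ is smooth in $\{Y>0\}$, and
\[
K(\one_{\{Y>\epsilon\}}u^{+})=(a^{Y}u^{+})|_{Y=\epsilon}\otimes\delta_{\epsilon}(Y).
\]
The left side converges to $Ku^{+}$ and $a^{Y}$ is invertible. Hence $u^{+}|_{Y=\epsilon}\to\varrho c^{+}\psi$ in the sense of distributions.

Finally, \eqref{ejump} gives $K(u^{+}-u^{-})=(a^{Y}\varrho\psi)\otimes\delta_{0}$. If $G$ is a parametrix of $K$, then $u^{+}-u^{-}-G((a^{Y}\varrho\psi)\otimes\delta_{0})$ is smooth in $Q^{\rm eucl}$. Letting $Y\to0^{+}$ and using (F3), we obtain $C^{+}$. We take $C^{-}=\one-C^{+}$.
\end{proof}

\section{The singularities of the HHI state}\label{sec5}
We now prove Thm. \ref{thm1} (2), through the following sharper result.
\begin{theorem}\label{thmwf}
One has $\WF(c^{\pm})=\cW^{\pm}$.
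\end{theorem}

\subsection{Preparations}
\begin{lemma}\label{lemkms}
If $\psi\in\Dom\e^{\mp s_{0}H}$ for some $s_{0}>0$, then $\WF(\psi)\subset\{\pm E\geq0\}$.
\end{lemma}
\begin{proof}
We take the upper sign. There is nothing to prove where $V=0$. Near another point we choose coordinates $(t,y)$ and a trivialization in which $\cL=\p_{t}$. Let $\xi=(\tau,\eta)$ with $\tau\leq-1$, and let $j\geq1$. We cut the spectrum of $H$ at $\tau/2$ to write
\[
\psi=\psi_{1}+(H-\tau)^{j}\psi_{2},\qquad\|\psi_{1}\|\leq\e^{s_{0}\tau/2}\|\e^{-s_{0}H}\psi\|,\qquad\|\psi_{2}\|\leq|\tau/2|^{-j}\|\psi\|.
\]
For a cutoff function $\chi$, integration by parts gives
\[
\widehat{\chi\psi}(\xi)=\int\e^{-\ii x\cdot\xi}\big(\chi\psi_{1}+((\ii\p_{t})^{j}\chi)\psi_{2}\big)dx=O(|\tau|^{-j}),
\]
uniformly in $\eta$, since $\iota$ is continuous.
\end{proof}

To detect singularities we use wave packets. Let $y_{0}\in\Sigma$ and $\xi_{0}\in\cN^{\varepsilon}_{y_{0}}$, where $\varepsilon=\pm$, and let $\eta_{0}$ be the restriction of $\xi_{0}$ to $T_{y_{0}}\Sigma$. In a chart of $\Sigma$ we set
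\[
w_{\lambda}(y)=\lambda^{(n-1)/4}F(\lambda^{1/2}(y-y_{0}))\,\e^{\ii\lambda y\cdot\eta_{0}}v,\qquad\psi_{\lambda}=\chi_{0}(P^{\varepsilon})^{*}w_{\lambda}.
\]
Here $F\in\coinf(\rr^{n-1})$ and $v\in\Ran\pi^{\varepsilon}(y_{0},\eta_{0})$ are normalized so that $\|w_{\lambda}\|\to1$ as $\lambda\to\infty$. The cutoff $\chi_{0}$ equals $1$ near $y_{0}$ and has support as small as we wish. We also set $e(y,\eta)=E(y,\xi^{\varepsilon})$, with $\xi^{\varepsilon}$ as in (F2).

\begin{lemma}\label{lempacket}
\begin{enumerate}
\item $\|\psi_{\lambda}\|\to1$, $\psi_{\lambda}\to0$ weakly, and $P^{-\varepsilon}\psi_{\lambda}\to0$.
\item If $(y_{0},\xi_{0})\notin\WF(c^{\pm})$, then $c^{\pm}\psi_{\lambda}\to0$.
\item If $y_{0}\notin\cB$ and $e$, $de$ vanish at $(y_{0},\eta_{0})$, then $\liminf\|c^{\pm}\psi_{\lambda}\|>0$ for both signs.
\end{enumerate}
\end{lemma}
\begin{proof}
The packet $w_{\lambda}$ is concentrated at scale $\lambda^{-1/2}$ around $(y,\eta/\lambda)=(y_{0},\eta_{0})$. Taylor expansion of the symbol gives two standard estimates. If $B$ has order $0$ and principal symbol $b$, then $Bw_{\lambda}-b(y_{0},\eta_{0})w_{\lambda}\to0$. If $B$ has order $1$ and $b$ vanishes to second order at $(y_{0},\eta_{0})$, then $\|Bw_{\lambda}\|=O(1)$. The first estimate proves (1).

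For (2), we choose $B$ of order $0$ with compactly supported kernel, with $b(y_{0},\eta_{0})=\one$, and with microsupport close to the ray through $(y_{0},\eta_{0})$. By (F2), $BP^{\varepsilon}c^{\pm}$ maps $\cH$ into smooth sections, so it is compact. Hence $c^{\pm}(P^{\varepsilon})^{*}B^{*}w_{\lambda}\to0$. Since $(P^{\varepsilon})^{*}B^{*}w_{\lambda}-\psi_{\lambda}\to0$, (2) follows.

For (3), we eliminate the normal derivative from $\cL$ by the Dirac equation. This shows that $H$ acts on $\coinf(\Sigma;S)$ as a first order differential operator, whose principal symbol equals $e$ on $\Ran\pi^{\varepsilon}$. The second estimate, applied to $H\chi_{0}(P^{\varepsilon})^{*}$, gives $\|H\psi_{\lambda}\|=O(1)$. For large $\lambda$, at least half of the spectral measure of $\psi_{\lambda}$ is therefore carried by a fixed bounded interval. We can assume $\psi_{\lambda}\in\cH^{+}$ or $\psi_{\lambda}\in\cH^{-}$, and (3) follows from \eqref{ekms}.
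\end{proof}

\subsection{Proof of Thm. \ref{thmwf}}
Both sides are unions of bicharacteristics, so it is enough to compare them over $\Sigma$.

\smallskip
{\em Claim 1. $\WF(c^{\pm})\subset\cW^{\pm}$ over $\cM^{+}\cup\cM^{-}$.}
In $\cM^{\sigma}$ the solution $c^{\pm}\psi$ equals its component in $\cH^{\sigma}$. By \eqref{erange} this component belongs to $\Dom\e^{\mp\sigma\beta H/2}$. The claim follows from Lemma \ref{lemkms}.

\smallskip
{\em Claim 2. $\WF(c^{\pm})\subset\cN^{\pm}$ over $\cB$.}
Let $p$, $Q$, $C^{\pm}$ be as in Prop. \ref{propcald}. For this claim $P^{\pm}$ denote the operators of (F2) for $\Sigma'$, modified by smoothing operators so as to be properly supported in $\Sigma_{0}$. By Prop. \ref{propnormal} (2) we have $\cW^{\pm}=\cN^{\pm}$ over $\Sigma_{0}\setminus\cB$. Claim 1 and (F2) show that $P^{\mp}\varrho c^{\pm}\psi$ is smooth on $\Sigma_{0}\setminus\cB$, for all $\psi\in\cH$.

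By Prop. \ref{propcald} and the surjectivity of $\varrho$, the pseudodifferential operator $P^{\mp}C^{\pm}$ maps $L^{2}(\Sigma_{0};S)$ into sections which are smooth away from $\cB$. Each homogeneous term of its symbol thus vanishes over $\Sigma_{0}\setminus\cB$. These terms are continuous, so they vanish over $\Sigma_{0}$, and $P^{\mp}C^{\pm}$ is smoothing.

Using Prop. \ref{propcald} again, $P^{\mp}\varrho c^{\pm}\psi$ is smooth on $\Sigma_{0}$. By (F2) and (F1), $\WF(c^{\pm}\psi)$ avoids the bicharacteristics in $\cN^{\mp}$ which pass over $\Sigma_{0}$. They form an open set independent of $\psi$, which proves the claim.

\smallskip
{\em End of the proof.}
We have shown that $\WF(c^{\pm})\subset\cW^{\pm}$. Since $\WF(c^{+})\cup\WF(c^{-})\supset\WF(\one)=\cN$, we also have $\cW^{\pm}\setminus\cW^{\mp}\subset\WF(c^{\pm})$.

It remains to consider a point $(y_{0},\xi_{0})$ over $\Sigma$ in $\cW^{+}\cap\cW^{-}=\{\sigma\neq0,\ E=0\}$. If $de(y_{0},\eta_{0})\neq0$, then $e$ takes both signs arbitrarily close to $(y_{0},\eta_{0})$. The point then lies in both closed sets $\WF(c^{\pm})$. If $de(y_{0},\eta_{0})=0$, the same conclusion follows from Lemma \ref{lempacket} (2), (3). \qed

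\subsection{Proof of Thm. \ref{thm1} (2)}
Since $(c^{\pm})^{1/2}=c^{\pm}$, Lemma \ref{lemhad}, Thm. \ref{thmwf} and Prop. \ref{propgeo} show that $\HHI$ is Hadamard on $O$ if and only if $O\subset\Mreg$. By Lemma \ref{lemtame} it is tame on $\Sigma\cap\Mreg$.

Suppose that it is tame at a point $y\in\Sigma^{\sigma}\setminus\Mreg$. For wave packets with $\varepsilon=+$ based at any point close to $y$, Lemma \ref{lempacket} (1) gives
\begin{equation}\label{etame}
\|c^{-}\psi_{\lambda}\|^{2}=(\psi_{\lambda}|P^{-}\psi_{\lambda})+o(1)\to0.
\end{equation}
If $\sigma e<0$ at the base point of such a packet, then also $c^{+}\psi_{\lambda}\to0$, by Thm. \ref{thmwf} and Lemma \ref{lempacket} (2). This is impossible, so $\sigma e\geq0$ over a neighborhood of $y$.

Since $y\notin\Mreg$, there is $\eta\neq 0$ with $\sigma e(y,\eta)\leq0$. So $\sigma e$ has a local minimum equal to $0$ at $(y,\eta)$, and $e$, $de$ vanish there. Now Lemma \ref{lempacket} (3) contradicts \eqref{etame}. \qed

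\section{Uniqueness of the HHI state}\label{sec6}
This section is devoted to Thm. \ref{thm1} (3).

\subsection{Preparations}
We use H\"ormander's uniqueness theorem \cite[Thm. 28.3.4]{Ho} in the following form.

\smallskip\noindent
(F4) Let $\Phi$ be smooth and real, with $\Phi(p)=0$ and $\rg^{-1}(d\Phi,d\Phi)(p)>0$. Assume that $\nabla^{2}\Phi(\ell,\ell)>0$ for all non-zero null vectors $\ell\in T_{p}M$. Then a smooth solution of $Dv=0$ near $p$ which vanishes in $\{\Phi>0\}$ vanishes near $p$.

\smallskip
Indeed $\{\Phi=0\}$ is strongly pseudo-convex for $\Box_{\rg}$. The underlying Carleman estimate applies to each component of $v$, because $D^{2}$ has scalar principal part $\Box_{\rg}$.

For a bounded operator $A$ on $\cH$, let $Z(A)\subset M$ be the closure of $\bigcup_{\psi}\operatorname{supp}(\iota A\psi)$. If every $A\psi$ vanishes near $x$, then $x\notin Z(A)$. To see this, apply Baire's theorem to the closed subspaces $\{\psi:A\psi=0\hbox{ in }O_{j}\}$, where $(O_{j})$ is a countable basis of neighborhoods of $x$.

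\begin{proposition}\label{propvanish}
Let $A$ be a bounded operator commuting with $\e^{\ii t_{0}H}$, $t_{0}>0$. Assume that $\chi A$ is compact for some $\chi\in\coinf(\Sigma)$ equal to $1$ near $p\in\cB$. Then $p\notin Z(A)$.
\end{proposition}
\begin{proof}
Let $u=A\psi$. We choose $Q$ as in Prop. \ref{propnormal}, with $\chi=1$ near $\overline{\cB_{0}}$.

\smallskip
{\em Step 1: small squares.}
Let $Q_{\epsilon}=\{|x_{+}|,|x_{-}|\leq\delta\epsilon\}\times\overline{\cB_{0}}$ and $W_{\epsilon}=\Sigma\cap J(Q_{\epsilon})$. As $\epsilon\to0$ the compact sets $W_{\epsilon}$ decrease to $\overline{\cB_{0}}$, which has measure zero in $\Sigma$. Since $\chi A$ is compact, $\|\one_{W_{\epsilon}}A\|\to0$.

By current conservation, the $L^{2}$ norm of a solution on a slice $Q_{\epsilon}\cap\{T={\rm const}\}$ is bounded by a constant times its norm on $W_{\epsilon}$. For $t\in t_{0}\mathbb{Z}$ we have $\e^{\ii tH}u=A\e^{\ii tH}\psi$, hence $\|\e^{\ii tH}u\|_{L^{2}(Q_{\epsilon})}=o(\epsilon^{1/2})$ uniformly in $t$. The volume of $Q_{\epsilon}$ is $O(\epsilon^{2})$, so
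\begin{equation}\label{esquare}
\sup_{t\in t_{0}\mathbb{Z}}\|\e^{\ii tH}u\|_{L^{1}(Q_{\epsilon})}=o(\epsilon^{3/2}).
\end{equation}

\smallskip
{\em Step 2: there is no flux through the horizons.}
We take $\epsilon=\e^{-\kappa t}$ with $t\to+\infty$ in $t_{0}\mathbb{Z}$. By Prop. \ref{propnormal} (1),
\[
(\e^{\ii tH}u)(x_{+},x_{-},z)=\epsilon^{-\Gamma/2}u(\epsilon^{-1}x_{+},\epsilon x_{-},z)\quad\hbox{on }Q_{\epsilon}.
\]
This change of variables preserves $dx_{+}dx_{-}dz$ and maps $Q_{\epsilon}$ onto the strip $S^{-}_{\epsilon}=\overline Q\cap\{|x_{-}|\leq\delta\epsilon^{2}\}$. Write $u=u'+u''$ with $\Gamma u'=u'$ and $\Gamma u''=-u''$. Then \eqref{esquare} gives
\[
\|u'\|_{L^{1}(S^{-}_{\epsilon})}=o(\epsilon^{2}),\qquad\|u''\|_{L^{1}(S^{-}_{\epsilon})}=o(\epsilon).
\]
The entries of $a^{-}$ acting on $u''$ have $k\leq-1$ in \eqref{eweight}, so they are $O(\epsilon^{2})$ on $S^{-}_{\epsilon}$. Therefore $\|a^{-}u\|_{L^{1}(S^{-}_{\epsilon})}=o(\epsilon^{2})$. Replacing $t$ by $-t$ and exchanging $u'$, $u''$, we obtain in the same way $\|a^{+}u\|_{L^{1}(S^{+}_{\epsilon})}=o(\epsilon^{2})$, where $S^{+}_{\epsilon}=\overline Q\cap\{|x_{+}|\leq\delta\epsilon^{2}\}$.

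With $\vartheta$ as in the proof of Prop. \ref{propcald}, it follows that
\[
D\Big(\vartheta\big(\tfrac{x_{+}}{\delta\epsilon^{2}}\big)\vartheta\big(\tfrac{x_{-}}{\delta\epsilon^{2}}\big)u\Big)\to0\quad\hbox{in }L^{1}(Q).
\]
Hence $v=\one_{\cM^{+}}u$ solves $Dv=0$ in $Q$.

\smallskip
{\em Step 3: unique continuation.}
We have $\operatorname{supp}v\subset\{X\geq|T|\}$. A null geodesic through $p$ has $\dot T\neq0$ at $p$, so it leaves this set on at least one side of $p$. By (F1), $v$ is smooth near $p$.

For $\mu$ large the function $\Phi=\mu T^{2}-X$ satisfies the hypotheses of (F4), and $v=0$ in $\{\Phi>0\}$ near $p$. So $v=0$ near $p$. The same argument applies to $\one_{\cM^{-}}u$. The Cauchy datum of $u$ on $\Sigma$ thus vanishes almost everywhere near $p$, and $u=0$ near $p$.
\end{proof}

\begin{lemma}\label{lemcompare}
Let $\omega$ be a state and $A_{\pm}=c^{\mp}(c^{\pm}_{\omega})^{1/2}$.
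\begin{enumerate}
\item If $\omega$ is $\alpha_{t_{0}}$-invariant and tame at $p\in\cB$, then $A_{\pm}$ satisfy the hypotheses of Prop. \ref{propvanish}.
\item If $W\subset\Sigma$ is open and disjoint from $Z(A_{+})\cup Z(A_{-})$, then $\omega=\HHI$ on $\CAR(L^{2}(W;S))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $c^{\pm}$ and $c^{\pm}_{\omega}$ commute with $\e^{\ii t_{0}H}$. Let $\chi$ be as in Def. \ref{deftame}. We choose a real cutoff $\chi_{1}$ equal to $1$ near $p$, supported in $\Mreg$, and with $\chi=1$ near its support. By Thm. \ref{thm1} (2) and Lemma \ref{lemtame} we have $\chi_{1}c^{\mp}\equiv\chi_{1}P^{\mp}\chi$. Therefore
\[
\chi_{1}A_{\pm}A_{\pm}^{*}\chi_{1}\equiv\chi_{1}P^{\mp}\chi c^{\pm}_{\omega}\chi(P^{\mp})^{*}\chi_{1}\equiv\chi_{1}P^{\mp}\chi P^{\pm}\chi(P^{\mp})^{*}\chi_{1}\equiv0,
\]
since $\pi^{\mp}\pi^{\pm}=0$. So $\chi_{1}A_{\pm}$ is compact.

(2) Let $f\in L^{2}(W;S)$. Then $f\perp\Ran A_{\pm}$, that is $(c^{\pm}_{\omega})^{1/2}c^{\mp}f=0$. This means that $\Psi^{*}(c^{-}f)$ and $\Psi(c^{+}f)$ annihilate the GNS vector of $\omega$. They also annihilate that of $\HHI$.

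Each of $\Psi(f)$, $\Psi^{*}(f)$ is the sum of one of these annihilators and the adjoint of the other. The expectation of a monomial in such fields is computed by moving the annihilators to the right with the anticommutation relations. The result is the same for both states.
\end{proof}

\subsection{Proof of Thm. \ref{thm1} (3)}
By Lemma \ref{lemcompare} (1) and Prop. \ref{propvanish}, the closed set $Z(A_{+})\cup Z(A_{-})$ misses a neighborhood of $p$. We conclude by Lemma \ref{lemcompare} (2). \qed

\section{The Kerr spacetime}\label{sec7}
\subsection{The Kerr-Kruskal spacetime}
Let $|a|<\mathsf{M}$, $r_{\pm}=\mathsf{M}\pm(\mathsf{M}^{2}-a^{2})^{1/2}$, $\Delta=(r-r_{+})(r-r_{-})$ and $q=r^{2}+a^{2}\cos^{2}\theta$. On the exterior $\rr_{t}\times\,]r_{+},\infty[\,\times\mathbb{S}^{2}$ the metric is
\[
\rg=-\frac{\Delta}{q}(dt-a\sin^{2}\theta\,d\varphi)^{2}+\frac{\sin^{2}\theta}{q}\big((r^{2}+a^{2})d\varphi-a\,dt\big)^{2}+\frac{q}{\Delta}dr^{2}+q\,d\theta^{2}.
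\]
We set
\[
\Omega_{\rm H}=\frac{a}{r_{+}^{2}+a^{2}},\qquad\kappa=\frac{r_{+}-r_{-}}{2(r_{+}^{2}+a^{2})},\qquad V=\p_{t}+\Omega_{\rm H}\p_{\varphi}.
\]
The Kruskal coordinates are $U_{\pm}=\e^{\kappa(r_{*}\pm t)}$, $\theta$ and $\varphi-\Omega_{\rm H}t$, where $dr_{*}=(r^{2}+a^{2})\Delta^{-1}dr$. In these coordinates $\rg$ extends analytically to the {\em Kerr-Kruskal spacetime} $M=\{r>r_{-}\}$, which is diffeomorphic to $\rr^{2}\times\mathbb{S}^{2}$.

We use the following known facts, see \cite[Chap. 3]{ON} and \cite{GHW}. The spacetime $M$ is globally hyperbolic, with space-like Cauchy surface $\Sigma=\{U_{+}=U_{-}\}$. One has $V=\kappa(U_{+}\p_{U_{+}}-U_{-}\p_{U_{-}})$, which vanishes on the sphere $\cB=\{U_{+}=U_{-}=0\}$. The wedges $\cM^{\pm}$ are the two exterior regions, and $U_{\pm}\mapsto-U_{\pm}$ is an isometry. Hence (H1) and (H2i) hold for constant $m$, and (H2ii) follows from Lemma \ref{lemlift}.

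\subsection{Proof of Thm. \ref{thm2}}
{\em Proof of (1).} In the exterior we have
\[
q\,(r_{+}^{2}+a^{2})^{2}\,\rg(V,V)=a^{2}\sin^{2}\theta\,(r^{2}-r_{+}^{2})^{2}-\Delta\,(r_{+}^{2}+a^{2}\cos^{2}\theta)^{2}.
\]
Dividing by $r-r_{+}$, we see that $V$ is time-like exactly where the inequality in (1) holds. In $\cM^{+}$ it is then future directed, since $t$ is a time function and $Vt=1$. The case of $\cM^{-}$ follows by reflection. The inequality also holds in $J(\cB)=\{r_{-}<r\leq r_{+}\}$. So (1) follows from Thm. \ref{thm1} (2).

\smallskip
{\em Proof of (2).} The operators $H$, $\Theta$, $\cR$ commute with axial rotations, so $\HHI$ is invariant under the flow of $\p_{t}+\Omega\p_{\varphi}$ for every $\Omega$. It is tame on $\cB$.

Conversely, let $\omega$ be invariant under the flow of $V+(\Omega-\Omega_{\rm H})\p_{\varphi}$ and tame at $p\in\cB$. The lifted flow of $\p_{\varphi}$ has period $4\pi$, so $\omega$ is $\alpha_{t_{0}}$-invariant for some $t_{0}>0$. Let $A$ be one of the operators $A_{\pm}$ of Lemma \ref{lemcompare}. The set $Z(A)$ is closed and $\phi_{t_{0}}$-invariant, and $p\notin Z(A)$ by Prop. \ref{propvanish}.

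We identify $\cM^{+}$ with $\rr\times\Sigma^{+}$ using $\phi_{t}$, and denote by $Z'$ the projection of $Z(A)\cap\cM^{+}$ to $\Sigma^{+}$. It is also the projection of the part where $0\leq t\leq t_{0}$. Hence $Z'$ is closed in $\Sigma^{+}$ and contains no point close to $p$.

The operator $D$ has analytic coefficients. By Holmgren's theorem (see \cite[Sect. 8.6]{Ho}), a distributional solution which vanishes on one side of a time-like hypersurface vanishes near that hypersurface. Consequently:

\smallskip\noindent
$(*)$ if $W\subset\Sigma^{+}\setminus Z'$ is open with smooth boundary $\p W$ in $\Sigma^{+}$, and $\rr\times\p W$ is time-like, then $\p W\cap Z'=\emptyset$.

\smallskip
The function $(r-r_{+})(r+r_{+})^{2}(r-r_{-})^{-1}$ increases from $0$ on $]r_{+},\infty[$. By (1), the set $\Sigma^{+}\cap\Mreg$ is therefore connected and contains a collar $\{r_{+}<r<r_{1}\}$. It is not contained in $Z'$. If it met $Z'$, it would contain a closed coordinate ball which meets $Z'$, but only on its boundary. This contradicts $(*)$, since the cylinder over that boundary is tangent to the time-like field $V$.

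Thus $r\geq r_{1}$ on $Z'$. If $Z'\neq\emptyset$, then $r$ attains a minimum $r_{0}$ on $Z'$. This contradicts $(*)$ for $W=\{r<r_{0}\}$, because $\rg^{-1}(dr,dr)=\Delta/q>0$.

Hence $Z(A)$ misses $\cM^{+}$, and likewise $\cM^{-}$. Lemma \ref{lemcompare} (2) with $W=\Sigma\setminus\cB$ gives $\omega=\HHI$, since $L^{2}(\Sigma\setminus\cB;S)=\cH$.

\smallskip
{\em Proof of (3).} A stationary state which is tame on all of $\Sigma$ equals $\HHI$ by (2). If $a\neq0$, then $\Sigma\not\subset\Mreg$ by (1), so $\HHI$ is not tame everywhere, by Thm. \ref{thm1} (2). The last assertion follows from Lemma \ref{lemtame}. \qed

\appendix
\section{}
\subsection{Proof of Prop. \ref{propnormal}}\label{app1}
On $\cB$ the antisymmetric tensor $\nabla V$ annihilates $T\cB$. By (H1) it generates the boost with $\nabla_{e_{1}}V=\kappa e_{0}$, $\nabla_{e_{0}}V=\kappa e_{1}$. Isometries commute with the exponential map, so $\phi_{t}$ acts by $x_{\pm}\mapsto\e^{\pm\kappa t}x_{\pm}$ and $R$ by $x_{\pm}\mapsto-x_{\pm}$.

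We choose a frame of eigenvectors of $\Gamma$ on $\cB$ near $p$, and extend it by parallel transport along the geodesics normal to $\cB$. The lifted flow and $\hat R$ preserve the connection and permute these geodesics. Their matrices are therefore the same as on $\cB$. This proves (1).

The points with $|T|\geq|X|$ lie on causal geodesics issued from $\cB$. A boundary point of $J(\cB)$ lies on a null geodesic normal to $\cB$. If the point is close to $p$, this geodesic segment stays close to $p$ by global hyperbolicity, so it lies in $\{x_{+}x_{-}=0\}$. For small $Q$, the connected sets $Q\cap\{\pm X>|T|\}$ thus avoid $\p J(\cB)$. They meet $\Sigma^{\pm}$, so they are contained in $\cM^{\pm}$. Each orbit of $V$ in these sets meets $\{T=0\}$, where $V=\kappa X\p_{T}$. This proves (2).

We take $\overline Q$ inside a causally convex neighborhood of $p$ on which $dT$ is time-like. The level sets of $T$ there are acausal. By \cite[Thm. 1.1]{BS}, a compact, acausal, space-like hypersurface with boundary is contained in a smooth space-like Cauchy surface. Applying this to a small disc in $\{T=0\}$ and shrinking $Q$, we obtain (3).

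Let $a$ be an entry of a coefficient of $D$. Since $[V,\p_{\pm}]=\mp\kappa\p_{\pm}$, the relations $[\cL,D]=0$ and $[\cR,D]=0$ give
\[
Va=k\kappa a,\qquad a(-x_{+},-x_{-},z)=(-1)^{k}a(x_{+},x_{-},z),
\]
with $k$ as in (4). If $k\geq0$ we set $b(y,z)=\delta^{-k}a(\delta,y/\delta,z)$. Following the orbits of $V$ up to $x_{+}=\delta$, we find $a=x_{+}^{k}b(x_{+}x_{-},z)$ for $x_{+}>0$. By parity and continuity this holds in all of $Q$. If $k<0$ we exchange the roles of $x_{+}$ and $x_{-}$. \qed

\subsection{Proof of Prop. \ref{propgeo}}\label{app2}
The map sending $(x,\xi)\in\cN$ to the point of its bicharacteristic over $\Sigma$ is continuous. It is therefore enough to check that $\cW^{\pm}$ is closed over $\Sigma$. This is clear over $\Sigma\setminus\cB$. Near $\cB$ we have $\cW^{\pm}=\cN^{\pm}$, by Prop. \ref{propnormal} (2).

By the symmetry $\xi\mapsto-\xi$, the inclusions $\cW^{\pm}_{x}\subset\cN^{\pm}_{x}$ are equivalent to
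\begin{equation}\label{ereg}
\sigma=0\ \hbox{ or }\ \sigma E>0,\quad\hbox{at each point of }\cN^{+}_{x}.
\end{equation}
If $x\in\cM^{\pm}$, then $\sigma=\pm1$ on $\cN_{x}$, and \eqref{ereg} says that $\pm V(x)$ is time-like and future directed.

Let now $x\in J(\cB)$ and $\xi\in\cN^{+}_{x}$ with $\sigma=1$. The corresponding geodesic meets $\p\cM^{+}$ at a point $x'\notin\cB$. Since $x'\in\p J(\cB)$, we have $x'=\exp_{p}\ell$, where $p\in\cB$ and $\ell\neq0$ is null and normal to $\cB$. The orbit $\phi_{t}(x')=\exp_{p}(\e^{\pm\kappa t}\ell)$ is a null half-geodesic issued from $p$ and contained in $\p\cM^{+}$. Near $p$ it lies in $\{x_{+}>0,\,x_{-}=0\}$ or in $\{x_{-}>0,\,x_{+}=0\}$, where $V$ is future directed.

Hence $V(x')$ is null and future directed, and $E\geq0$. If $E=0$, our geodesic is tangent to $V$ at $x'$, so it passes through $p$. This contradicts $\sigma=1$. The case $\sigma=-1$ is symmetric, so \eqref{ereg} holds on $J(\cB)$.

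Finally $M\setminus\Mreg$ is the projection of the closed conic set $\cW^{-}\cap\cN^{+}$, hence it is closed. \qed

\end{document}
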